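\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Aff}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bM}{\mathbf{M}}
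\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\SAut}{\operatorname{SAut}}
\newcommand{\SL}{\mathrm{SL}}

\begin{document}

\title[Ellipticity of moduli of bundles and conformal blocks]{Algebraic ellipticity of moduli of principal bundles and of the algebra of conformal blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a simple algebraic group. We prove that the moduli space of regularly stable parabolic $G$-bundles on a curve of genus at least two is algebraically elliptic in the sense of Gromov, excluding only type $A_1$ in genus two. In particular it is an Oka manifold and the image of an affine space, and the Oka principle holds while the curve varies. The same ellipticity holds for a smooth quasi-affine variety whose coordinate ring is the algebra of conformal blocks. When this algebra is finitely generated and there are at least two marked points, its automorphism group acts infinitely transitively on the complement of a subset of codimension at least two in its spectrum.
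\end{abstract}

\maketitle

\section{Introduction}

Let $X = (C, \bp)$ be a smooth projective curve of genus $g$ with $n \ge 0$ marked points, and let $G$ be a simple algebraic group. For each parabolic weight $\ba$ there is a projective moduli space $\bM_X(G, \ba)$ of semistable parabolic $G$-bundles. When $G$ is simply connected, these spaces are governed by a single ring, the \emph{algebra of conformal blocks}
\[
	\VV_X^{\dagger} = \bigoplus_{\ell, \vec{\lambda}} \VV^{\dagger}_{X, \fg, \ell, \vec{\lambda}},
\]
which is the Cox ring of the moduli stack (\cite{Pau96}, \cite{LS97}). For $G = \SL_r$, Moon and Yoo showed that the moduli spaces with general weights are of Fano type, and deduced that $\VV_X^{\dagger}$ is finitely generated (\cite{MY18}).

An old problem asks how close these moduli spaces are to affine space. They are always unirational. They are rational for vector bundles with fixed determinant of degree prime to the rank (\cite{KS99}) and for vector bundles with fixed determinant and a full flag (\cite{BY99}), but those arguments do not extend to general $G$ or to trivial determinant. Moreover, birational statements describe only a general bundle.

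In this paper we prove a property which holds for every $G$ and concerns every regularly stable bundle. A \emph{spray} on a smooth variety $Y$ is a vector bundle $F \to Y$ with a morphism $s : F \to Y$ which is the identity on the zero section. Following Gromov (\cite{Gro89}), $Y$ is \emph{algebraically elliptic} if it has a spray such that $s : F_y \to Y$ is a submersion at $0$ for every $y \in Y$. A stable parabolic bundle is \emph{regularly stable} if its automorphism group is the center of $G$. Such bundles form a smooth open subvariety $\bM^{rs}_X(G, \ba) \subset \bM_X(G, \ba)$. We assume that
\begin{equation}\label{eqn:genus}
	g \ge 2, \quad \text{and} \quad g \ge 3 \text{ if $G$ is of type $A_1$}.
\end{equation}

\begin{theorem}\label{thm:main}
Assume \eqref{eqn:genus}. For any $G$, any topological type, any $X$ and any $\ba$, the variety $\bM^{rs}_X(G, \ba)$ is algebraically elliptic. So is the complement in it of any closed subset of codimension at least two.
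\end{theorem}

The theorem also holds for stable vector bundles with a fixed determinant of any degree (Remark \ref{rem:determinant}).

\subsection{Polynomial families and the Oka principle}

By the general theory of elliptic varieties, Theorem \ref{thm:main} has the following consequences.

\begin{corollary}\label{cor:polynomial}
Assume \eqref{eqn:genus}. Let $U = \bM^{rs}_X(G, \ba)$ and $N = \dim U$.
\begin{enumerate}
\item There is a morphism $\Aff^{N+1} \to U$ whose smooth locus maps onto $U$.
\item A holomorphic map to $U$ defined near a compact convex subset of $\CC^m$ is a uniform limit, on that subset, of morphisms $\Aff^m \to U$.
\end{enumerate}
\end{corollary}

Thus a single affine space parametrizes all regularly stable bundles, and no other bundles. Our construction also works when the curve moves.

\begin{theorem}\label{thm:oka}
Consider a family of smooth pointed curves over a smooth variety $T$, satisfying \eqref{eqn:genus}. Let $U \to T$ be the relative moduli space of regularly stable parabolic $G$-bundles. Let $S \to T$ be a holomorphic map from a Stein manifold. Then the inclusion of the space of its holomorphic lifts $S \to U$ into the space of its continuous lifts is a weak homotopy equivalence.
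\end{theorem}

\subsection{The algebra of conformal blocks}

Let $G$ be simply connected. Trivializing all line bundles of the moduli stack over the regularly stable locus gives a torus bundle $\widehat{U} \to \bM_X^{rs}(G, \ba)$. It is a smooth quasi-affine variety with $\cO(\widehat{U}) = \VV_X^{\dagger}$.

\begin{theorem}\label{thm:cone}
Assume \eqref{eqn:genus}. Then $\widehat{U}$ is algebraically elliptic.
\end{theorem}

With two marked points we obtain actual group actions. For an affine variety $Y$, let $\SAut(Y)$ be the group generated by all actions of $\GG_a$ on $Y$.

\begin{theorem}\label{thm:transitive}
Assume \eqref{eqn:genus} and $n \ge 2$. Suppose that $\VV_X^{\dagger}$ is finitely generated, as it is for $G = \SL_r$ by \cite{MY18}. Let $Y = \Spec \VV_X^{\dagger}$. Then $\SAut(Y)$ has an open orbit whose complement has codimension at least two, and it acts $m$-transitively on this orbit for every $m$.
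\end{theorem}

\subsection{Method of proof}

Ellipticity is a Zariski local property of the following kind. Near each point $u \in U$ we need an open set $V$ and morphisms $V \times \PP^1 \to U$ which restrict to the inclusion on $V \times \{0\}$ and whose velocities span $T_uU$. The natural candidates are the Hecke curves of Narasimhan and Ramanan (\cite{NR78}), obtained by modifying a bundle $E$ at a point $x \in C$ along a nilpotent element of $\ad E|_x$.

There are two obstacles. First, a Hecke curve through a given regularly stable bundle may leave $U$. Second, the nilpotent element need not exist on any Zariski open set. For $G = \SL_r$ and $n = 0$, the algebra $\operatorname{End} E|_x$ over the generic point of $U$ is a division algebra.

We overcome both by modifying at many points which depend on the bundle. In Section \ref{sec:codim} we show that the Hecke map for many points is smooth outside a subset of codimension two. Hence a general curve which modifies simultaneously at all of these points stays in $U$. In Section \ref{sec:elliptic} we take for the points a multisection of the flag bundle of the universal adjoint bundle. Along this multisection the adjoint bundle has a Borel reduction, so it is Zariski locally trivial, and the curves move in a Zariski local family. Section \ref{sec:algebra} treats the algebra of conformal blocks.

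\subsection{Related works}

An, Du, Guo, Wang and Xie proved that moduli spaces of stable vector bundles with fixed determinant are Oka manifolds, using spaces of extensions and holomorphic descent (\cite{ADGWX}). This is the closest result known to us. Algebraic ellipticity is stronger than the Oka property, and our argument does not depend on the type of $G$.

Algebraic ellipticity is known for complete uniformly rational varieties (\cite{AKZ24}), for smooth cubic hypersurfaces of dimension at least two (\cite{KZcubic}), and for smooth projective rational varieties (\cite{Ban24}). The last result covers the projective cases of Theorem \ref{thm:main} which are known to be rational. We use no rationality statement.

Using a full set of conjugate rational curves to descend a construction is an idea of Koll\'ar (\cite{Kol99}). The way we lift sprays to a $\GG_m$-bundle follows Kaliman and Zaidenberg (\cite{KZcone}). The passage from several $\PP^1$-fibrations to infinite transitivity is in the spirit of \cite{BKK13}.

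\subsection{Some questions}

Our results fall short of complete answers in two respects. The sprays do not reach the strictly semistable bundles or the boundary of the degenerations constructed in \cite{MY18}. We also do not determine the open orbit in Theorem \ref{thm:transitive}.

\begin{question}
Does $\bM_X(G, \ba)$ have an algebraically elliptic resolution of singularities?
\end{question}

\begin{question}
Is the open orbit in Theorem \ref{thm:transitive} the whole smooth locus of $\Spec \VV_X^{\dagger}$?
\end{question}

\subsection{Notation and conventions}

The ground field is $\CC$. Varieties are separated and irreducible. The group $G$ is connected, with simple Lie algebra $\fg$, center $Z(G)$ and adjoint group $G_{ad}$. We fix a Borel subgroup $B$, and write $\theta$ for the highest root and $e_{\theta}$ for a root vector. We identify $\fg$ with its dual by the Killing form. An open substack is \emph{big} if its complement has codimension at least two.

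\section{Moduli of bundles, Hecke modifications and sprays}

\subsection{Moduli stacks}\label{ssec:stacks}

It is convenient to allow more general structures than flags, and it costs nothing to allow nodes. Let $T$ be a smooth variety. Let $\cC \to T$ be a flat projective family of connected nodal curves, with disjoint sections $p^1, \ldots, p^n$ in the smooth locus. Fix closed subgroups $K_1, \ldots, K_n \subset G$.

\begin{definition}
Let $\cM \to T$ be a connected component of the stack of $G$-bundles $E$ on the fibers of $\cC$, with a reduction of $E|_{p^i}$ to $K_i$ for each $i$. Let $Z = Z(G) \cap K_1 \cap \cdots \cap K_n$, which acts by automorphisms on every object. Let $\cM \to \cN$ be the rigidification of $\cM$ by $Z$.
\end{definition}

Both stacks are smooth over $T$. A morphism $V \to \cN$ lifts to $\cM$ \'etale locally. Two lifts are locally isomorphic, by an isomorphism which is unique up to $Z$. Hence the associated $G_{ad}$-bundles glue to a $G_{ad}$-bundle $P$ on $\cC_V = \cC \times_T V$.

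Let $E$ be an object on a fiber $C = \cC_t$. Let $\ad_K E \subset \ad E$ be the sheaf of sections whose value at each $p^i$ is tangent to the reduction. The tangent space of $\cM_t$ at $E$ is $H^1(C, \ad_K E)$. Its dual is the space of Higgs fields
\[
	\Phi(E) = H^0(C, (\ad_K E)^{\vee} \otimes \omega_C).
\]
Away from the nodes and the marked points, a Higgs field is a regular one-form with values in $\ad E$.

\subsection{The regularly stable locus}

Let $C$ be smooth and let $K_i = B$ for all $i$. A \emph{parabolic weight} is a collection $\ba = (a^1, \ldots, a^n)$ of rational points of the open fundamental alcove. A reduction of $E$ to a parabolic subgroup determines a quotient $Q$ of $\ad E$. At each $p^i$ the relative position of the reduction and the flag determines a set of roots $R_i$, the weights of $Q|_{p^i}$. We take the roots of the flag to be positive. The bundle is \emph{stable} if
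\[
	\operatorname{pdeg} Q := \deg Q + \sum_{i} \sum_{\beta \in R_i} \beta(a^i) > 0
\]
for every reduction to a maximal parabolic subgroup. Stable bundles have finite automorphism groups and a quasi-projective coarse moduli space, also in families. See \cite{Ram96}, \cite{Fal93} and \cite{TW03}. So the regularly stable locus is an open substack of $\cN$ which is a quasi-projective variety. The following estimate is standard.

\begin{lemma}\label{lem:big}
Under \eqref{eqn:genus}, the regularly stable locus is big.
\end{lemma}

\begin{proof}
Consider a reduction with $\operatorname{pdeg} Q \le 0$. Let $Q' \subset Q$ be the image of $\ad_K E$. Its colength is the total number of negative roots in the sets $R_i$. Since $\beta(a^i) > -1$ for negative $\beta$ and $\beta(a^i) > 0$ for positive $\beta$, we have $\deg Q' \le \operatorname{pdeg} Q \le 0$. The stack of bundles with a reduction of the given degree and relative positions is smooth of dimension $\dim \cM + \chi(Q')$. It is representable over $\cM$, so its image has codimension at least
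\[
	-\chi(Q') \ge (g-1)\operatorname{rank} Q \ge 2.
\]
Here we use that $\operatorname{rank} Q = 1$ occurs only in type $A_1$. There are countably many choices of the discrete data, so the stable locus is big.

Let $\sigma$ be a non-central automorphism of a stable bundle. It has finite order. The sum $W$ of its nontrivial eigenbundles in $\ad E$ is self-dual of rank at least two. Hence
\[
	h^1(W \cap \ad_K E) \ge -\chi(W) \ge 2(g-1) \ge 2.
\]
This number is the codimension of the fixed locus of $\sigma$ in the deformation space of the bundle.
\end{proof}

\subsection{Hecke modifications}\label{ssec:hecke}

Let $\Gr = G(\CC((z)))/G(\CC[[z]])$ be the affine Grassmannian, with base point $o$. Let $O \subset \Gr$ be the $G(\CC[[z]])$-orbit of $z^{-\theta^{\vee}}$. A computation in $\SL_2$ shows that $\tau \mapsto \exp(\tau e_{\theta} z^{-1})\, o$ extends to a morphism
\[
	c : \PP^1 \to \Gr, \qquad c(0) = o, \quad c(\PP^1 \setminus \{0\}) \subset O.
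\]
The group $G(\CC[[z]])$ acts on the closure $\overline{O}$ through $J = G(\CC[z]/z^k)$ for some $k$. This is a connected linear algebraic group, and it acts transitively on $O$.

Let $V \to \cN$ be a morphism from an affine variety. Let $D \subset \cC_V$ be a divisor which is finite and \'etale over $V$ and avoids the nodes and the marked points. A \emph{modification} of a bundle $E$ along $D$ is a bundle $E'$ with an isomorphism $E' \cong E$ outside $D$. It inherits the reductions at the marked points.

The center acts trivially on the functor of modifications. So this functor can be defined by \'etale local lifts of $V \to \cN$ to $\cM$, and the results glue to an ind-scheme $\Gr_D \to V$. It has a section given by the trivial modification, and a morphism over $T$
\[
	h : \Gr_D \to \cN, \qquad (E', E' \cong E) \mapsto E'.
\]

Suppose that $P|_D$ and the conormal bundle of $D$ are trivial. Since $D$ is affine and \'etale over $V$, its formal neighborhood is $\operatorname{Spf} \cO(D)[[z]]$. Since $P$ is smooth, its trivialization extends to this neighborhood. By the Beauville--Laszlo gluing theorem (\cite{BL95}), these choices give identifications
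\begin{equation}\label{eqn:weil}
	\Gr_D(S) = \Gr(D \times_V S)
\end{equation}
for $V$-schemes $S$. A trivialization of the adjoint bundle suffices here, because $Z(G)$ acts trivially on $\Gr$.

\subsection{Sprays}

Let $Y \to T$ be a smooth surjective morphism of smooth varieties. It is \emph{subelliptic} if there are finitely many sprays $s_j : F_j \to Y$, all morphisms over $T$, such that for each $y \in Y$ the images of the differentials of $s_j|_{(F_j)_y}$ at $0$ span the tangent space of the fiber at $y$. We use the following results.

\begin{lemma}[{\cite[3.5.B]{Gro89}, \cite[proof of Proposition 6.4.2]{For17}}]\label{lem:extension}
Let $V$ be a nonempty affine open subset of a smooth variety $Y$. Let $s : V \times \Aff^1 \to Y$ be a morphism with $s(v, 0) = v$. Then there is a spray on $Y$, defined on a line bundle, whose restriction over $V$ is $s$ in a suitable trivialization.
\end{lemma}

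\begin{theorem}\label{thm:sprays}
\begin{enumerate}
\item \textup{(\cite{KZsub})} A smooth variety which is subelliptic over a point is algebraically elliptic.
\item \textup{(\cite{Kus22})} If $Y$ is such a variety, there is a morphism $\Aff^{\dim Y + 1} \to Y$ whose smooth locus maps onto $Y$.
\item \textup{(\cite{For06})} If $Y$ is such a variety, holomorphic maps to $Y$ defined near a compact convex subset of $\CC^m$ are approximated uniformly on that subset by morphisms $\Aff^m \to Y$.
\item \textup{(\cite{For02})} For a holomorphic submersion onto a Stein manifold which is subelliptic by means of holomorphic sprays, the inclusion of the holomorphic sections into the continuous sections is a weak homotopy equivalence.
\end{enumerate}
\end{theorem}

\section{Codimension estimation and a consequence}\label{sec:codim}

In this section we fix a fiber $C = \cC_t$ and an object $E$ of $\cM_t$.

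\subsection{The Hecke map at many points}

Line subbundles of a fixed vector bundle on a smooth projective curve have bounded degree. So there is an integer $b$ with the following property: if $\varphi \in \Phi(E)$ is not identically zero on an irreducible component of $C$, then it has at most $b$ zeros on that component. Set
\[
	m(E) = b + \dim \Phi(E) + 1.
\]
Let $x_1, \ldots, x_d$ be distinct smooth unmarked points of $C$, with at least $m(E)$ of them on each component. We do not assume that they are general, and this is important in Section \ref{sec:elliptic}. Choose a formal coordinate and a formal trivialization of $E$ at each $x_i$. We obtain the Hecke map
\[
	h : \overline{O}^{\,d} \to \cN_t, \qquad h(o, \ldots, o) = E.
\]

\begin{proposition}\label{prop:smooth}
The locus of points of $O^d$ at which $h$ is not smooth has codimension at least two.
\end{proposition}

\begin{proof}
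Let $y = (y_i) \in O^d$, and let $E'$ be the modified bundle. Use the chosen trivializations over the punctured discs. Then the completion of $\ad E$ at $x_i$ is $\fg[[z]]$, and that of $\ad E'$ is the lattice $\Lambda(y_i) = \Ad(y_i)\fg[[z]]$. The tangent space of $O$ at $y_i$ is the image of $\fg[[z]]$ in $\fg((z))/\Lambda(y_i)$. Up to sign, the differential of $h$ is the restriction of the coboundary map
\[
	\bigoplus_{i=1}^d \fg((z))/\Lambda(y_i) \to H^1(C, \ad_K E').
\]
Under Serre duality, the image of $(\xi_i)$ pairs with $\varphi \in \Phi(E')$ as $\sum_i \operatorname{Res}_{x_i} \langle \xi_i, \varphi \rangle$.

Suppose that $h$ is not smooth at $y$. Then its differential is not surjective, so some nonzero $\varphi \in \Phi(E')$ annihilates its image. At each $x_i$ this means that $\varphi \in \fg[[z]]\,dz$. Thus $\varphi$ is also a Higgs field on $E$. Therefore $y$ belongs to
\[
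	S_{\varphi} = \prod_{i=1}^d S_{\varphi, i}, \qquad
	S_{\varphi, i} = \{ y_i \in O \;|\; \varphi \in \Lambda(y_i)\, dz \text{ at } x_i \}
\]
for some nonzero $\varphi \in \Phi(E)$. The space $\Phi(E)$ does not depend on $y$.

We claim that $S_{\varphi, i} \ne O$ if $\varphi(x_i) \ne 0$. The image of $\Lambda(y_i) \cap \fg[[z]]$ in $\fg$ is a proper parabolic subalgebra, and all of its conjugates occur as $y_i$ runs through $O$. The intersection of these conjugates is a proper ideal of $\fg$, so it is zero. This proves the claim.

A nonzero $\varphi$ is nonzero at $m(E) - b$ or more of the points $x_i$. As $O$ is irreducible, $S_{\varphi}$ has codimension at least $m(E) - b$. The sets $S_{\varphi}$ form an algebraic family over the projective space of $\Phi(E)$. So their union has codimension at least $m(E) - b - (\dim \Phi(E) - 1) = 2$.
\end{proof}

\subsection{Rational curves through a given bundle}

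For $\gamma = (\gamma_i) \in J^d$, define
\[
	c_{\gamma} : \PP^1 \to \cN_t, \qquad
	c_{\gamma}(\tau) = h(\gamma_1 c(\tau), \ldots, \gamma_d c(\tau)).
\]
Then $c_{\gamma}(0) = E$.

\begin{corollary}\label{cor:curves}
Let $U_t \subset \cN_t$ be a big open substack containing $E$. There is a dense open subset $\Omega \subset J^d$ such that:
\begin{enumerate}
\item $c_{\gamma}(\PP^1) \subset U_t$ for all $\gamma \in \Omega$;
\item the vectors $c_{\gamma}'(0)$, for $\gamma \in \Omega$, span $H^1(C, \ad_K E)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $W = O^d \setminus h^{-1}(U_t)$. It has codimension at least two in the smooth locus of $h$, and hence in $O^d$ by Proposition \ref{prop:smooth}. The map
\[
	J^d \times (\PP^1 \setminus \{0\}) \to O^d, \qquad (\gamma, \tau) \mapsto (\gamma_i c(\tau))_i
\]
is $J^d$-equivariant with homogeneous target, so it is flat. Thus the preimage of $W$ has dimension at most $\dim J^d - 1$. Let $\Omega$ be the complement of the closure of its projection to $J^d$. This gives (1).

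Suppose that $\varphi \in \Phi(E)$ annihilates $c_{\gamma}'(0)$ for all $\gamma \in \Omega$, and hence for all $\gamma \in J^d$. Taking constant $\gamma_i \in G$, we obtain
\[
	\sum_{i=1}^d \langle \Ad(\gamma_i) e_{\theta}, \varphi(x_i) \rangle = 0 .
\]
The orbit of $e_{\theta}$ is stable under nonzero scalars, and the $\gamma_i$ are independent. So each summand vanishes identically. Since this orbit spans $\fg$, we have $\varphi(x_i) = 0$ for all $i$. As $m(E) > b$, it follows that $\varphi = 0$. This gives (2).
\end{proof}

\section{Ellipticity}\label{sec:elliptic}

We return to the setting of Section \ref{ssec:stacks}. Throughout this section, $U \subset \cN$ is an open substack which is a variety, and $U_t \subset \cN_t$ is big for every $t \in T$.

\subsection{A divisor on which the adjoint bundle is trivial}

\begin{lemma}\label{lem:multisection}
Let $u \in U$ be a closed point and let $m$ be an integer. There are an affine Zariski neighborhood $V$ of $u$ and a divisor $D \subset \cC_V$ such that:
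\begin{enumerate}
\item $D$ is finite and \'etale over $V$, and avoids the nodes and the marked points;
\item $D_u$ has at least $m$ points on every component of $\cC_u$;
\item $P|_D$ and the conormal bundle of $D$ are trivial.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with any affine neighborhood $V$, which we shrink freely. Let $F \to \cC_V$ be the flag bundle of $P$. The morphism $F \to V$ is flat and projective. Its fibers are reduced of pure dimension $e = 1 + \dim G/B$. Embed $F$ in a projective space over $V$ so that every component of $F_u$ has degree at least $m$.

Take $e$ general hyperplanes. They cut $F_u$ transversally in finitely many smooth points, at least $m$ on each component. None of these points lies over a node or a marked point, because the locus over those points has dimension $e - 1$. No two of them lie over the same point of $\cC_u$. Indeed, such pairs of distinct points form a set of dimension $2e - 1$, while each pair imposes $2e$ independent conditions on the hyperplanes.

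Let $D \subset F$ be the intersection with these hyperplanes. The morphism $D \to V$ is proper, and it is \'etale along $D_u$. So it is finite and \'etale after shrinking $V$. The finite morphism $D \to \cC_V$ is a closed immersion over $u$, and hence over a neighborhood of $u$. Shrinking again, we obtain (1) and (2).

Since $D$ lies in $F$, the bundle $P|_D$ reduces to a Borel subgroup. This group is an iterated extension of copies of $\GG_m$ and $\GG_a$. So $P$ is trivial over the semilocal scheme $D \times_V \Spec \cO_{V, u}$, and so is any line bundle. The trivializations extend over a neighborhood of $u$, which gives (3).
\end{proof}

\subsection{Families of rational curves}

\begin{proposition}\label{prop:families}
Let $u \in U$ be a closed point over $t \in T$. There are an affine Zariski neighborhood $V$ of $u$ and finitely many morphisms over $T$
\[
	f_j : V \times \PP^1 \to U
\]
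such that $f_j(v, 0) = v$ and the vectors $\partial_{\tau} f_j(u, 0)$ span $T_u U_t$. Each $f_j(u, -)$ is one of the curves $c_{\gamma}$.
\end{proposition}

\begin{proof}
Let $E$ be the bundle represented by $u$. Apply Lemma \ref{lem:multisection} with $m = m(E)$, and fix an identification \eqref{eqn:weil}. Over $u$ this gives points $D_u = \{x_1, \ldots, x_d\}$ with coordinates and trivializations as in Section \ref{sec:codim}. Let $\Omega$ be given by Corollary \ref{cor:curves}.

An element $\gamma \in \Omega$ is a morphism $D_u \to J$. It extends to a morphism $\widetilde{\gamma} : D \to J$ after shrinking $V$. To see this, note that $J$ has a dense open subset isomorphic to an open subset of an affine space, and a general translate of it contains all the $\gamma_i$. Lift the coordinate functions from $D_u$ to the affine scheme $D$. Since $D$ is finite over $V$, the lift takes values in this translate over a neighborhood of $u$.

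Now consider the morphism
\[
	D \times \PP^1 \to \overline{O} \subset \Gr, \qquad (x, \tau) \mapsto \widetilde{\gamma}(x)\, c(\tau).
\]
By \eqref{eqn:weil} it is a morphism $V \times \PP^1 \to \Gr_D$ over $V$. Composing with $h$, we obtain a morphism $f : V \times \PP^1 \to \cN$ over $T$. As $J$ fixes $o$, the restriction of $f$ to $V \times \{0\}$ is the inclusion. Its restriction to $\{u\} \times \PP^1$ is $c_{\gamma}$, whose image lies in $U$. Since $\PP^1$ is proper, $f$ takes values in $U$ after shrinking $V$.

Apply this construction to finitely many $\gamma \in \Omega$ for which the vectors $c_{\gamma}'(0)$ span $T_uU_t = H^1(C, \ad_K E)$.
\end{proof}

\subsection{Proof of ellipticity}

\begin{theorem}\label{thm:general}
The morphism $U \to T$ is subelliptic. If $T$ is a point, then $U$ is algebraically elliptic.
\end{theorem}

\begin{proof}
The variety $U$ is smooth, since it is smooth over $T$. Fix a closed point $u$. Restrict the morphisms $f_j$ of Proposition \ref{prop:families} to $V \times \Aff^1$, and extend them to sprays on $U$ by Lemma \ref{lem:extension}. The extensions are morphisms over $T$, because this holds on a dense open subset and $T$ is separated. Their differentials span the relative tangent space at $u$, and hence in a neighborhood of $u$. Finitely many such neighborhoods cover $U$. So $U \to T$ is subelliptic. The second statement follows from Theorem \ref{thm:sprays}(1).
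\end{proof}

\begin{proof}[Proofs of Theorem \ref{thm:main}, Corollary \ref{cor:polynomial} and Theorem \ref{thm:oka}]
Take $K_i = B$. By Lemma \ref{lem:big}, Theorem \ref{thm:general} applies to the regularly stable locus and, for a fixed curve, to any big open subset of it. This proves Theorem \ref{thm:main}. Corollary \ref{cor:polynomial} follows from Theorem \ref{thm:sprays}(2) and (3). The sprays over $T$ pull back to holomorphic sprays for $U \times_T S \to S$. So Theorem \ref{thm:oka} follows from Theorem \ref{thm:sprays}(4).
\end{proof}

\begin{remark}\label{rem:determinant}
Let $\cM$ be the stack of vector bundles of rank $r$, with or without flags, whose determinant is identified with a fixed line bundle of any degree. Such bundles are $\SL_r$-bundles on formal discs, and their deformations are governed by traceless endomorphisms. These are the only properties used above. So the same statements hold for $\cM$, with the same proofs.
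\end{remark}

\section{The algebra of conformal blocks}\label{sec:algebra}

In this section $X$ is a smooth pointed curve satisfying \eqref{eqn:genus}, the group $G$ is simply connected, and $\cM$ is the stack of parabolic bundles, so $K_i = B$. By \cite{LS97}, the line bundles on $\cM$ are
\[
	L_{\ell, \vec{\lambda}} = \cL^{\ell} \otimes \bigotimes_{i=1}^n F_{i, \lambda^i},
\]
without repetition. Here $\ell \in \ZZ$, the $\lambda^i$ are characters of $B$, the line bundle $F_{i, \lambda^i}$ is associated to the flag at $p^i$, and $\cL$ pulls back to the ample generator on $\Gr$. The center acts trivially on $\cL$. It acts trivially on $L_{\ell, \vec{\lambda}}$ exactly when $\sum_i \lambda^i$ lies in the root lattice. Also by \cite{LS97},
\[
	\VV_X^{\dagger} = \bigoplus_{\ell, \vec{\lambda}} H^0(\cM, L_{\ell, \vec{\lambda}}).
\]

\subsection{Ellipticity of the torus bundle}

Let $\cN'$ be the rigidified stack of Section \ref{ssec:stacks} in which each $K_i$ is the unipotent radical of $B$. Let $U' \subset \cN'$ be the preimage of $U = \bM_X^{rs}(G, \ba)$. It is a torus bundle over $U$, so it is a variety, and it is big in $\cN'$. For $n = 0$ we have $U' = U$. The line bundle $\cL$ descends to $U'$.

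\begin{definition}
Let $\widehat{U} \to U'$ be the $\GG_m$-bundle of nonzero vectors of $\cL$.
\end{definition}

Decompose the functions on $\widehat{U}$ by the characters of the torus. By Lemma \ref{lem:big} we get $\cO(\widehat{U}) = \VV_X^{\dagger}$. The morphism $\widehat{U} \to U$ is affine, and an ample line bundle on $U$ becomes trivial on $\widehat{U}$. So $\widehat{U}$ is quasi-affine.

\begin{proof}[Proof of Theorem \ref{thm:cone}]
Let $\widehat{u} \in \widehat{U}$ lie over $u \in U'$. Apply Proposition \ref{prop:families} to $U'$, and let $f : V \times \PP^1 \to U'$ be one of the resulting morphisms. We have
\[
	f^* \cL \cong \cL|_V \boxtimes \cO(e),
\]
and $e > 0$ because $\cL$ is ample on each factor $\overline{O}$. Let $\widehat{V} \subset \widehat{U}$ be the preimage of $V$, which is affine. The section of $\cO(e)$ with divisor $e \cdot \infty$ gives a $\GG_m$-equivariant lift
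\[
	\widehat{f} : \widehat{V} \times \Aff^1 \to \widehat{U}, \qquad \widehat{f}(\widehat{v}, 0) = \widehat{v}.
\]
The section with divisor $e \cdot [1]$ gives a second lift
\[
	\widehat{f}_1 : \widehat{V} \times (\PP^1 \setminus \{1\}) \to \widehat{U}, \qquad
	\widehat{f}_1(\widehat{v}, \tau) = (1 - \tau)^e\, \widehat{f}(\widehat{v}, \tau).
\]
We identify $\PP^1 \setminus \{1\}$ with $\Aff^1$ by the coordinate $\tau/(1 - \tau)$. The velocities of the two lifts at $(\widehat{u}, 0)$ differ by $e$ times the generator of the $\GG_m$-action.

Therefore the velocities of the lifts of all the $f_j$ span $T_{\widehat{u}} \widehat{U}$. As in Theorem \ref{thm:general}, we conclude by Lemma \ref{lem:extension} and Theorem \ref{thm:sprays}(1).
\end{proof}

\subsection{Locally nilpotent derivations}

Let $\alpha$ be a simple root of the affine Lie algebra of $\fg$, attached to a marked point $p^i$. A flag at $p^i$ is an Iwahori level structure. Enlarging the Iwahori subgroup to the minimal parahoric subgroup of $\alpha$ gives a smooth proper morphism with fibers $\PP^1$,
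\[
	\pi_{\alpha} : \cM \to \cM_{\alpha},
\]
onto a smooth stack of parahoric bundles (\cite{Hei10}). Let $d_{\alpha}(L)$ be the degree of a line bundle $L$ on its fibers. For $L = L_{\ell, \vec{\lambda}}$ it equals $\langle \lambda^i, \alpha^{\vee} \rangle$ if $\alpha$ is a simple root of $\fg$, and $\ell - \langle \lambda^i, \theta^{\vee} \rangle$ for the remaining root. Thus $d_{\alpha}$ defines a grading of $\VV_X^{\dagger}$ by non-negative integers.

\begin{proposition}\label{prop:derivations}
Suppose that $n \ge 2$. For each $p^i$ and each $\alpha$ there are two locally nilpotent derivations of $\VV_X^{\dagger}$ whose common kernel is the part of degree zero for $d_{\alpha}$.
\end{proposition}

\begin{proof}
\textsf{Step 1.} A general object of $\cM_{\alpha}$ has automorphism group $Z(G)$. Indeed, by Lemma \ref{lem:big} a general fiber of $\pi_{\alpha}$ consists of regularly stable bundles. An automorphism of the object fixes a point of this $\PP^1$, so it is an automorphism of a regularly stable bundle. Hence a dense open substack of $\cM_{\alpha}$ is a $Z(G)$-gerbe over a variety.

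\textsf{Step 2.} Choose $L \in \Pic(\cM)$ with $d_{\alpha}(L) = 1$. By changing its weight at a second marked point, we may assume that $Z(G)$ acts trivially on $L$. Then $\cE = \pi_{\alpha *} L$ is a vector bundle of rank two, and it descends to the variety in Step 1. So it has two linearly independent rational sections. After tensoring $L$ with the pull-back of a line bundle on $\cM_{\alpha}$, they become regular sections
\[
	\sigma_1, \sigma_2 \in H^0(\cM_{\alpha}, \cE) = H^0(\cM, L).
\]
Their wedge product $w = \sigma_1 \wedge \sigma_2$ is a nonzero section of $\det \cE$.

\textsf{Step 3.} A line bundle on $\cM$ with $d_{\alpha} = a$ has the form $L^a \otimes \pi_{\alpha}^* L'$. For $a \ge 0$ its space of sections is $H^0(\cM_{\alpha}, \operatorname{Sym}^a \cE \otimes L')$. The homomorphism $\sigma_j \wedge - : \cE \to \det \cE$ extends by the Leibniz rule to
\[
	\operatorname{Sym}^a \cE \otimes L' \to \operatorname{Sym}^{a-1} \cE \otimes \det \cE \otimes L'.
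\]
These maps define a derivation $\partial_j$ of $\VV_X^{\dagger}$. It lowers $d_{\alpha}$ by one, so it is locally nilpotent.

Every element of $\VV_X^{\dagger}$ is uniquely a polynomial in $\sigma_1$ and $\sigma_2$, whose coefficients are sums of rational sections of line bundles on $\cM_{\alpha}$. In these terms $\partial_1 = w\, \partial/\partial \sigma_2$ and $\partial_2 = -w\, \partial/\partial \sigma_1$. So the common kernel is the part of degree zero.
\end{proof}

\subsection{Proof of infinite transitivity}

\begin{theorem}[{\cite[Corollary 1.14 and Theorem 2.2]{AFKKZ}}]\label{thm:AFKKZ}
Let $Y$ be an affine variety of dimension at least two. If every $\SAut(Y)$-invariant rational function on $Y$ is constant, then $\SAut(Y)$ has an open orbit, on which it acts $m$-transitively for every $m$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:transitive}]
A line bundle with $d_{\alpha} = 0$ for all $\alpha$ and all marked points has $\vec{\lambda} = 0$ and $\ell = 0$. So by Proposition \ref{prop:derivations}, every $\SAut(Y)$-invariant element of $\VV_X^{\dagger}$ lies in $H^0(\cM, \cO) = \CC$.

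The ring $\VV_X^{\dagger}$ is the Cox ring of a smooth irreducible stack whose Picard group is free of finite rank. Its homogeneous elements factor uniquely, according to the decomposition of their divisors into prime divisors. As the grading group is free, $\VV_X^{\dagger}$ is factorial. Its units are the nonzero constants, because the level is a non-negative grading whose part of degree zero is $\CC$.

Let $f_1/f_2$ be a nonzero invariant rational function, with $f_1$ and $f_2$ coprime. Any $\GG_a$-action multiplies each $f_j$ by constants. Since $\GG_a$ has no nontrivial characters, each $f_j$ is invariant, and hence constant. Thus Theorem \ref{thm:AFKKZ} gives an open orbit on which the action is $m$-transitive for all $m$.

Finally, suppose that the complement of the open orbit has a component of codimension one. This component is preserved by every $\GG_a$-action, because $\GG_a$ is connected. It is defined by a single prime element, which is then invariant by the same argument. This contradicts the first paragraph.
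\end{proof}

\begin{thebibliography}{ADGWX}

\bibitem[ADGWX]{ADGWX} S. An, Y.-H. Du, B. Guo, P.-C. Wang and S.-Y. Xie, \emph{Oka manifolds are ubiquitous}, arXiv:2610.10493.

\bibitem[AFKKZ]{AFKKZ} I. Arzhantsev, H. Flenner, S. Kaliman, F. Kutzschebauch and M. Zaidenberg, \emph{Flexible varieties and automorphism groups}, Duke Math. J. 162 (2013).

\bibitem[AKZ24]{AKZ24} I. Arzhantsev, S. Kaliman and M. Zaidenberg, \emph{Varieties covered by affine spaces, uniformly rational varieties and their cones}, Adv. Math. 437 (2024).

\bibitem[Ban24]{Ban24} J. Banecki, \emph{Retract rational varieties are uniformly retract rational}, preprint, 2024.

\bibitem[BKK13]{BKK13} F. Bogomolov, I. Karzhemanov and K. Kuyumzhiyan, \emph{Unirationality and existence of infinitely transitive models}, in: Birational geometry, rational curves, and arithmetic, Springer, 2013.

\bibitem[BL95]{BL95} A. Beauville and Y. Laszlo, \emph{Un lemme de descente}, C. R. Acad. Sci. Paris 320 (1995).

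\bibitem[BY99]{BY99} H. Boden and K. Yokogawa, \emph{Rationality of moduli spaces of parabolic bundles}, J. London Math. Soc. 59 (1999).

\bibitem[Fal93]{Fal93} G. Faltings, \emph{Stable $G$-bundles and projective connections}, J. Algebraic Geom. 2 (1993).

\bibitem[For02]{For02} F. Forstneri\v{c}, \emph{The Oka principle for sections of subelliptic submersions}, Math. Z. 241 (2002).

\bibitem[For06]{For06} F. Forstneri\v{c}, \emph{Holomorphic flexibility properties of complex manifolds}, Amer. J. Math. 128 (2006).

\bibitem[For17]{For17} F. Forstneri\v{c}, \emph{Stein manifolds and holomorphic mappings}, second edition, Springer, 2017.

\bibitem[Gro89]{Gro89} M. Gromov, \emph{Oka's principle for holomorphic sections of elliptic bundles}, J. Amer. Math. Soc. 2 (1989).

\bibitem[Hei10]{Hei10} J. Heinloth, \emph{Uniformization of $\mathcal{G}$-bundles}, Math. Ann. 347 (2010).

\bibitem[Kol99]{Kol99} J. Koll\'ar, \emph{Rationally connected varieties over local fields}, Ann. of Math. 150 (1999).

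\bibitem[KS99]{KS99} A. King and A. Schofield, \emph{Rationality of moduli of vector bundles on curves}, Indag. Math. 10 (1999).

\bibitem[Kus22]{Kus22} Y. Kusakabe, \emph{Surjective morphisms onto subelliptic varieties}, preprint, 2022.

\bibitem[KZa]{KZsub} S. Kaliman and M. Zaidenberg, \emph{Gromov ellipticity and subellipticity}, Forum Math. 36 (2024).

\bibitem[KZb]{KZcone} S. Kaliman and M. Zaidenberg, \emph{Gromov ellipticity of cones over projective manifolds}, arXiv:2303.02036.

\bibitem[KZc]{KZcubic} S. Kaliman and M. Zaidenberg, \emph{Algebraic Gromov's ellipticity of cubic hypersurfaces}, arXiv:2402.04462.

\bibitem[LS97]{LS97} Y. Laszlo and C. Sorger, \emph{The line bundles on the moduli of parabolic $G$-bundles over curves and their sections}, Ann. Sci. \'Ecole Norm. Sup. 30 (1997).

\bibitem[MY18]{MY18} H.-B. Moon and S.-B. Yoo, \emph{Finite generation of the algebra of type A conformal blocks via birational geometry II: higher genus}, arXiv preprint, 2018.

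\bibitem[NR78]{NR78} M. S. Narasimhan and S. Ramanan, \emph{Geometry of Hecke cycles I}, in: C. P. Ramanujam, a tribute, Springer, 1978.

\bibitem[Pau96]{Pau96} C. Pauly, \emph{Espaces de modules de fibr\'es paraboliques et blocs conformes}, Duke Math. J. 84 (1996).

\bibitem[Ram96]{Ram96} A. Ramanathan, \emph{Moduli for principal bundles over algebraic curves I, II}, Proc. Indian Acad. Sci. Math. Sci. 106 (1996).

\bibitem[TW03]{TW03} C. Teleman and C. Woodward, \emph{Parabolic bundles, products of conjugacy classes and Gromov--Witten invariants}, Ann. Inst. Fourier 53 (2003).

\end{thebibliography}

\end{document}
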